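\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,cite,hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\RD}{R_{D^{(*)}}}
\newcommand{\Rnu}{R_{\nu\nu}}
\newcommand{\kt}{\kappa_\tau}
\newcommand{\kn}{\kappa_\nu}
\newcommand{\TeV}{\,{\rm TeV}}
\newcommand{\GeV}{\,{\rm GeV}}

\begin{document}

\begin{center}
{\Large\bf $\boldsymbol{B}$-physics anomalies: a combined explanation\\[2mm]
with symmetry-protected meson mixing}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\centerline{\large\bf Abstract}
\begin{quote}
Left-handed interactions of third-generation leptons can account at once for the hints of
New Physics in $b\to c\tau\bar\nu$, $b\to s\ell\bar\ell$ and $b\to s\nu\bar\nu$. In complete
models, $B_s$ mixing has so far limited the lepton-universal shift of $C_9$ to about $-0.2$ or
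$-0.3$, while data prefer about $-1$. We first derive a lower bound on the mixing amplitude
for any number of singlet and triplet scalar leptoquarks with real couplings to the $\tau$
doublet. It shows that more mediators do not remove the obstacle. We then construct a
renormalisable model in which $U(2)_q$ is broken softly by a lepton mass term. The model has no
tree-level $\Delta F=2$ amplitudes, and the symmetry reduces the $B_s$ and $D$ mixing loops by
factors of about 30 and 100. An explicit parameter point enhances $\RD$ by $13\%$ and
$B\to K^{(*)}\nu\bar\nu$ by a factor 2.3, and gives $\Delta C_9\approx-0.7$, with a $10\%$ shift
in $\Delta M_s$. It predicts ${\cal B}(B\to K^*\tau\bar\tau)\approx6\times10^{-5}$ and requires
two vector-like lepton doublets at 300--400~GeV with nearly invisible decays.
\end{quote}

\tableofcontents

\section{Introduction}

Semi-leptonic $B$ decays continue to show deviations from the Standard Model (SM), although the
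pattern has changed over the years. The $\mu/e$ ratios $R_{K^{(*)}}$ now agree with the
SM~\cite{RK}. Three hints remain:
\begin{itemize}
\item The $\tau/\ell$ ratios in $b\to c\ell\bar\nu$, normalised to the SM, give $\RD=1.136$. The
discrepancy is $3.7\sigma$. Including a preliminary BaBar result, which conflicts with the earlier
one from the same experiment, changes these numbers to $1.064$ and $2.0\sigma$~\cite{Serao}.
\item Fits to $b\to s\ell\bar\ell$ data ($\ell=e,\mu$) prefer a lepton-universal shift
$\Delta C_9\approx-1$~\cite{Alguero,CIK}, part of which may be hadronic in origin.
\item The average $B^+\to K^+\nu\bar\nu$ rate~\cite{BelleII}, normalised to the SM, is
$2.93\pm0.90$. The corresponding ratio for $K^*$ is below $2.7$ at $90\%$~CL~\cite{Balta}.
\end{itemize}

Buttazzo, Greljo, Isidori and Marzocca~\cite{BGIM} showed that charged- and neutral-current
anomalies can be described together by two left-handed operators with a $U(2)$ flavour structure.
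The key was a large $b$--$s$ coupling, which raises the scale of New Physics (NP) enough to satisfy
electroweak and high-$p_T$ bounds. This idea fits the present data well. The large
$b\to s\tau\bar\tau$ amplitude it implies generates a universal $\Delta C_9$ of the right sign
through a $\tau$ loop~\cite{BobethHaisch,CGMS}. Recent Effective Field Theory (EFT) analyses can be
found in Refs.~\cite{Allwicher,Balta}.

The difficulty is to obtain this coupling in a complete model without excessive meson mixing.
Ref.~\cite{BGIM} identified two leptoquark (LQ) candidates, whose status is as follows.
\begin{itemize}
\item For the vector LQ $U_1$, the mixing amplitude is quadratically divergent in the simplified
model. In gauge completions it is cut off by vector-like leptons~\cite{CCL,DiLuzio,FIKS}. For
couplings regarded as compatible with $\Delta F=2$ bounds, Ref.~\cite{Aebischer} finds
$\Delta C_9\approx-0.3$. The rate of $B\to K^{(*)}\nu\bar\nu$ increases by only
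10--50\%~\cite{FIKS}.
\item For the scalar pair $S_1+S_3$~\cite{CMO,BGIM}, the loop is finite and was considered harmless
in Ref.~\cite{BGIM}. It later proved to be the limiting constraint~\cite{CMSat,GMV}. The recent
analysis of Ref.~\cite{CIK} uses an additional right-handed coupling to fit $\RD$, and obtains
$\Delta C_9\approx-0.2$.
\end{itemize}

In this paper we go beyond these results in two steps:
\begin{enumerate}
\item we prove a lower bound on $B_s$ mixing that does not depend on the number of scalar LQs;
\item we construct a renormalisable scalar model that evades the bound by symmetry. It reproduces
the larger value of $\RD$, agrees with $B\to K\nu\bar\nu$ within $1\sigma$, and more than doubles
the above values of $\Delta C_9$.
\end{enumerate}
The suppression is a GIM mechanism~\cite{GIM}. Its use with vector-like leptons is due to
Refs.~\cite{CCL,DiLuzio}, where it follows from the unitarity of the $U_1$ gauge couplings. Scalar
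couplings obey no such relation, and we obtain the cancellation from a softly broken flavour
symmetry instead. This has two advantages. No neutral vector bosons are present to mediate
$\Delta F=2$ transitions at tree level. In addition, scalars can reverse the sign of the
$b\to s\nu_\tau\bar\nu_\tau$ amplitude, which increases $|\Delta C_9|$ at fixed $\RD$.

Section~\ref{sec:EFT} determines the EFT coefficients required by data. Section~\ref{sec:models}
contains the bound and the model, and Section~\ref{sec:conc} our conclusions. The loop amplitudes
and the remaining observables are collected in the Appendices. All our numbers follow from the
closed formulae given below. We perform neither a global fit nor a collider simulation.

\section{Semi-leptonic effective operators}
\label{sec:EFT}

The relations among semi-leptonic observables in this section are
known~\cite{BGIM,Allwicher,Balta}. We put them in a form suited to the discussion of meson mixing,
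under three hypotheses:
\begin{enumerate}
\item only operators with left-handed fermions are generated at tree level;
\item among the SM leptons, only the $\tau$ doublet $\ell_\tau$ is involved;
\item all coefficients are real in the down-quark mass basis, $Q_i=(V^*_{ki}u^k_L,\,d^i_L)^T$.
\end{enumerate}

\subsection{The effective Lagrangian}

With the normalisation of Ref.~\cite{BGIM}, and $v=246\GeV$, we write
\be
{\cal L}_{\rm eff}=-\frac1{v^2}\left[C_T^{ij}(\bar Q_i\gamma_\mu\sigma^IQ_j)
(\bar\ell_\tau\gamma^\mu\sigma^I\ell_\tau)
+C_S^{ij}(\bar Q_i\gamma_\mu Q_j)(\bar\ell_\tau\gamma^\mu\ell_\tau)\right].
\label{eq:EFT}
\ee
The operators $(\bar d^i_L\gamma_\mu d^j_L)(\bar\tau_L\gamma^\mu\tau_L)$ and
$(\bar d^i_L\gamma_\mu d^j_L)(\bar\nu_\tau\gamma^\mu\nu_\tau)$ then have coefficients
$c^\tau_{ij}=-(C_S^{ij}+C_T^{ij})/v^2$ and $c^\nu_{ij}=-(C_S^{ij}-C_T^{ij})/v^2$. We parametrise the
$b\to s$ entries as
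\be
c^{\tau}_{sb}=-\frac{2V}{v^2}\,\kt\,,\qquad c^{\nu}_{sb}=-\frac{2V}{v^2}\,\kn\,,\qquad
V\equiv|V_{tb}V_{ts}|\,.
\label{eq:kappa}
\ee
With the inputs of Appendix~\ref{app:obs}, the three anomalous observables are
\begin{align}
\RD&=\left[1+C_T^{bb}+0.955\,(\kt-\kn)\right]^2, \label{eq:RD}\\
\Rnu&=\frac23+\frac13\left(1-\frac{\kn-0.052\,\kt}{\kappa_0}\right)^2,\qquad
\kappa_0=\frac{\alpha|C_\nu^{\rm SM}|}{2\pi}=0.00786\,, \label{eq:Rnu}\\
\Delta C_9&\approx-\frac23\,\kt\ln\frac{\Lambda^2}{m_\tau^2}\,. \label{eq:C9log}
\end{align}
Here $\Rnu$ is the $B\to K^{(*)}\nu\bar\nu$ rate in SM units, and $0.955=VV_{cs}/V_{cb}$. The term
$0.052\,\kt$ comes from electroweak running below 2~TeV. Eq.~\eqref{eq:C9log} is the leading
logarithm at $q^2=0$, with $\Lambda$ the scale at which the $\tau$ loop is cut off.

\subsection{Solutions of the semi-leptonic constraints}

At fixed $C_T^{bb}$, Eqs.~\eqref{eq:RD} and~\eqref{eq:Rnu} have two solutions,
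\be
0.948\,\kt=\frac{\sqrt{\RD}-1-C_T^{bb}}{0.955}+\kappa_0\left(1\pm\sqrt{3\Rnu-2}\right).
\label{eq:branches}
\ee
Table~\ref{tab:EFT} lists them for $\Rnu=2.2$, a value within $1\sigma$ of the $K^+$ average and
below the $K^*$ limit. On the $(+)$ branch NP reverses the sign of the $\nu_\tau$ amplitude, and
$|\Delta C_9|$ is larger. This branch is not available to $U_1$, for which $\kn=0$ at tree level.

\begin{table}[t]
\centering
\begin{tabular}{c|c|c|c|c|c}
$\RD$ & Branch & $\kt$ & $\kn$ & $\Lambda_{\rm max}$ [TeV] & $\Delta C_9$\\ \hline
1.136 & $+$ & 0.099 & $\phantom{-}0.030$ & 0.37 & $-0.70$\\
1.136 & $-$ & 0.063 & $-0.006$ & 0.61 & $-0.49$\\
1.064 & $+$ & 0.061 & $\phantom{-}0.028$ & 0.58 & $-0.47$\\
1.064 & $-$ & 0.025 & $-0.008$ & 1.46 & $-0.23$
\end{tabular}
\caption{\small Solutions of Eq.~\eqref{eq:branches} for $\Rnu=2.2$ and $C_T^{bb}=0$.
$\Lambda_{\rm max}$ follows from Eq.~\eqref{eq:delta} with $\delta_s=0.1$. The last column is
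Eq.~\eqref{eq:C9log} at $\Lambda=\Lambda_{\rm max}$.\label{tab:EFT}}
\end{table}

\subsection{Beyond semi-leptonic operators: $\Delta F=2$}

Two insertions of Eq.~\eqref{eq:EFT} generate ${\cal L}=-C_{sb}(\bar s_L\gamma_\mu b_L)^2$ through a
quadratically divergent lepton loop. In a given model we define the effective cut-off $\Lambda$ by
\be
C_{sb}=\frac{\Lambda^2}{32\pi^2}\left[(c^\tau_{sb})^2+(c^\nu_{sb})^2\right].
\label{eq:Lambda}
\ee
The SM coefficient is $V^2m_W^2S_0/(8\pi^2v^4)$, with $S_0=2.30$. The relative shift of $\Delta M_s$
is therefore
\be
\delta_s=(\kt^2+\kn^2)\,\frac{\Lambda^2}{m_W^2S_0}\,,\qquad m_W^2S_0=0.01486\TeV^2\,.
\label{eq:delta}
\ee
We omit QCD running above the top mass, which lowers $\delta_s$ by less than $10\%$.

Ref.~\cite{BGIM} used $\delta_s=0.07\pm0.09$. We impose the stricter condition $\delta_s\le0.1$. The
precise limit depends on $|V_{cb}|$, and $\Lambda_{\rm max}$ scales as its square root. The first
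three solutions in Table~\ref{tab:EFT} require a cut-off far below the pair-production limit on
scalar LQs, which is about $1.5\TeV$~\cite{ATLASpair}. We take the first and most demanding of them
as our target.

\section{Simplified models}
\label{sec:models}

We consider the scalars $S_1\sim(\bar{\bf3},{\bf1},1/3)$ and $S_3\sim(\bar{\bf3},{\bf3},1/3)$, and
impose baryon number conservation. Their couplings to the $\tau$ doublet are
\be
{\cal L}\supset\sum_{A}g_{Ai}\,(Q_i\ell_\tau)_A\,S_A+{\rm h.c.},\qquad
(Q\ell)_1=\bar Q^c\epsilon\,\ell\,,\quad (Q\ell)_3^I=\bar Q^c\epsilon\,\sigma^I\ell\,,
\ee
with $\epsilon=i\sigma^2$. Tree-level matching gives~\cite{BGIM}
\be
C_S^{ij}=-C_1^{ij}-3C_3^{ij}\,,\qquad C_T^{ij}=C_1^{ij}-C_3^{ij}\,,\qquad
C_A^{ij}=\frac{v^2g_{Ai}g_{Aj}}{4M_A^2}\,.
\label{eq:match}
\ee
Hence $\kt=-2C_3^{sb}/V$ and $\kn=-(C_1^{sb}+C_3^{sb})/V$. Electroweak-breaking effects in the
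masses of the new particles are neglected throughout.

\subsection{Scenario I: scalar leptoquarks alone}

Let $A$ run over any number of singlets and triplets, with masses $M_A\ge M$ and real couplings. The
box diagrams of Appendix~\ref{app:loops} give
\be
C_{sb}=\frac1{32\pi^2}\int_0^\infty dt\left[F_\tau(t)^2+F_\nu(t)^2\right],
\label{eq:box0}
\ee
\be
F_\tau=\sum_{\rm triplets}\frac{g_{As}g_{Ab}}{t+M_A^2}\,,\qquad
F_\nu=\frac12\sum_{\rm all}\frac{g_{As}g_{Ab}}{t+M_A^2}\,.
\label{eq:F}
\ee
Note that $F_{\tau,\nu}(0)=c^{\tau,\nu}_{sb}$. For degenerate LQs one finds $\Lambda=M$, and the
target solution gives $\delta_s=1.6$ already at $M=1.5\TeV$. The singlet--triplet interference can be
negative, as stressed in Ref.~\cite{Lee}, but it is contained in $F_\nu^2$ and cannot compensate
$F_\tau^2$.

One may try to make $F_\tau$ fall faster with $t$ by using several triplets with couplings of
opposite sign. To see how far this can go, define
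\be
w_A=\frac{g_{As}g_{Ab}}{M_A^2\,c^\tau_{sb}}\,,\qquad\sum_A w_A=1\,,\qquad T=\sum_A|w_A|\ge1\,,
\ee
with sums over the triplets. The positive weights add up to $p=(T+1)/2$, and the negative ones to
$-(p-1)$. Each factor $(1+t/M_A^2)^{-1}$ lies between $(1+t/M^2)^{-1}$ and $1$, so
\be
\frac{F_\tau(t)}{c^\tau_{sb}}=\sum_A\frac{w_A}{1+t/M_A^2}\ \ge\ \frac{p}{1+t/M^2}-(p-1)\,.
\ee
The right-hand side is non-negative for $t\le M^2/(p-1)$. We square the inequality on this interval,
integrate, and drop the remaining non-negative contributions to Eq.~\eqref{eq:box0}. This gives
\be
\delta_s\ge\frac{\kt^2M^2}{m_W^2S_0}\,h(T)\,,\qquad
h(T)=T-\frac{T^2-1}{2}\ln\frac{T+1}{T-1}=\sum_{k\ge1}\frac{2\,T^{1-2k}}{4k^2-1}\ge\frac{2}{3T}\,.
\ee
The flavour-conserving coefficients $c^\tau_{ii}=\sum_Ag_{Ai}^2/M_A^2$ are sums of positive terms.
The Cauchy--Schwarz inequality then gives $T|c^\tau_{sb}|\le(c^\tau_{bb}c^\tau_{ss})^{1/2}$, and we
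arrive at
\be
\boxed{\ \delta_s\ \ge\ \frac{4V}{3v^2}\,\frac{M^2}{m_W^2S_0}\,
\frac{|\kt|^3}{\sqrt{c^\tau_{bb}\,c^\tau_{ss}}}\ }
\label{eq:bound}
\ee
for any number of LQs and any spectrum above $M$.

For $\kt=0.099$, $M=1.5\TeV$ and $\delta_s\le0.1$, the bound requires
$(c^\tau_{bb}c^\tau_{ss})^{1/2}\ge1.3\TeV^{-2}$. The $Z\tau\bar\tau$ coupling imposes
$c^\tau_{bb}\lesssim0.8\TeV^{-2}$ (Appendix~\ref{app:obs}), so one would need
$c^\tau_{ss}\gtrsim2\TeV^{-2}$. Searches in $pp\to\tau\bar\tau$ exclude coefficients above roughly
$1\TeV^{-2}$ even for $b$ quarks~\cite{ATLASDY}, whose parton luminosity is much smaller than that
of $s$ quarks. The target solution is thus out of reach for this whole class of models.

\subsection{Scenario II: scalar leptoquarks with softly broken $U(2)_q$}

In Scenario I the symmetry $U(2)_q$, under which $(Q_1,Q_2)$ is a doublet, is broken by the
dimensionless couplings $g_{As}$. Flavour violation then persists in the loop up to the LQ mass. We
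now break the symmetry by a mass term instead.

We replace $\ell_\tau$ with three left-handed fields $\psi^{1,2,3}$ and two right-handed fields
$\Psi_R^{1,2}$. All transform as $({\bf1},{\bf2},-1/2)$ and carry $\tau$ number, so the added matter
is vector-like. Under $U(2)_q$, the fields $\psi^i$ and $\Psi_R^i$ ($i=1,2$) are anti-doublets and
$\psi^3$ is a singlet. The Lagrangian contains
\be
\begin{split}
{\cal L}\supset{}&\sum_{A=1,3}\left[y_A\,(Q_3\psi^3)_A+z_A\,(Q_i\psi^i)_A\right]S_A
-y_0\,\bar\psi^3H\tau_R\\
&-\bar\Psi_{R\,i}\left(m\,\psi^i-\mu^i\,\psi^3\right)+{\rm h.c.},\qquad\qquad\mu^i=(0,\mu)\,.
\end{split}
\label{eq:model}
\ee
Only the mass parameter $\mu^i$ breaks $U(2)_q$ here. Electron and muon numbers are conserved. We
set to zero the coupling of $S_1$ to right-handed fermions, which is protected by the approximate
chiral symmetry of $\tau_R$.

We take the down-quark Yukawa matrix to be diagonal in this basis. The absence of $\mu^1$, and of
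any mixing of the $d$ quark, follows from a $U(1)_d$ symmetry. It gives charge $+1$ to $Q_1$ and
$d_R$, and $-1$ to $\psi^1$ and $\Psi_R^1$, and is broken only by the up-quark Yukawa couplings.
This is not the minimal breaking pattern of Ref.~\cite{BGIM}, which for scalar LQs is in conflict
with kaon data when $\RD$ is large~\cite{MTV}.

Define $m_2^2=m^2+\mu^2$, $s_\theta=\mu/m_2$ and $c_\theta=m/m_2$. The left-handed mass eigenstates
are
\be
\ell_\tau=s_\theta\psi^2+c_\theta\psi^3\,,\qquad L_1=\psi^1\,,\qquad
L_2=c_\theta\psi^2-s_\theta\psi^3\,,
\label{eq:eigen}
\ee
with masses $0$, $m_1=m$ and $m_2$. The mixing is among fields with the same gauge quantum numbers,
so it leaves the $W$ and $Z$ couplings unchanged even at large $\theta$. The Higgs-induced mixing of
$\tau_R$ has effects of order $(m_\tau\tan\theta/m_2)^2\sim10^{-5}$. The tree-level matching is
Eq.~\eqref{eq:match}, with
\be
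g_{Ab}=c_\theta\,y_A\,,\qquad g_{As}=s_\theta\,z_A\,,\qquad g_{Ad}=0\,.
\ee
For any fixed $\theta$, these four couplings are as free as in the usual $S_1+S_3$ model.

\subsubsection*{Meson mixing}

A lepton line that joins a $b$ vertex to an $s$ vertex must convert $\psi^3$ into $\psi^2$. By
Eq.~\eqref{eq:eigen}, $\ell_\tau$ and $L_2$ contribute to it with opposite weights
$\pm s_\theta c_\theta$. At Euclidean loop momentum squared $t$, the massless propagator is thus
multiplied by
\be
u_2(t)=1-\frac{t}{t+m_2^2}=\frac{m_2^2}{t+m_2^2}\,.
\ee
The box has two such lines, and Eq.~\eqref{eq:box0} becomes
\be
C_{sb}=\frac1{32\pi^2}\int_0^\infty dt\;u_2(t)^2\left[F_\tau(t)^2+F_\nu(t)^2\right].
\label{eq:box1}
\ee
Since $\int_0^\infty u_2^2\,dt=m_2^2$, the loop is cut off at $m_2$ for all values of $y_A$, $z_A$
and $M_A$. For $M_1=M_3=M$ the integral is elementary:
\be
\boxed{\ \Lambda^2=m_2^2\,f\!\left(\frac{m_2^2}{M^2}\right),\qquad
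f(x)=\frac{1-x^2+2x\ln x}{(1-x)^3}\le1\ }
\label{eq:main}
\ee
The scale that controls $B_s$ mixing is now the mass of a colourless particle. At $M=2\TeV$, the
first three solutions of Table~\ref{tab:EFT} are allowed for $m_2$ up to $0.41$, $0.74$ and
$0.69\TeV$, respectively.

The LQ boxes for $K$ and $B_d$ mixing vanish because of $U(1)_d$. The box for $D$ mixing does not,
and here the non-abelian symmetry is needed. The $L_1$ contribution cancels those of $\ell_\tau$ and
$L_2$ through two orders in $1/t$. As shown in Appendix~\ref{app:loops}, each lepton line in the
leading term acquires the factor $u_1u_2$, where $u_1=m^2/(t+m^2)$. Relative to Scenario~I, this
term is suppressed at least by
\be
\frac{m^2}{M^2}\,f\!\left(\frac{m^2}{m_2^2}\right).
\label{eq:Dsupp}
\ee

\subsubsection*{The $b\to s\ell\bar\ell$ amplitude}

The same cancellation acts on the photon penguin, but there it only shortens a logarithm. For
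$m_2\ll M$, the $\bar s b$ current couples to
$\bar\tau_L\gamma^\mu\tau_L-\bar E_{2L}\gamma^\mu E_{2L}$, where $E_2$ is the charged component of
$L_2$. Terms off-diagonal in the leptons cannot attach to a photon. The result is a finite
difference of two vacuum polarisations,
\be
\Delta C_9(q^2)=-4\kt\int_0^1dx\,x(1-x)\,
\ln\frac{m_2^2-x(1-x)q^2}{m_\tau^2-x(1-x)q^2-i0}\,.
\label{eq:C9}
\ee
At $q^2=0$ this equals $-\frac23\kt\ln(m_2^2/m_\tau^2)$. Corrections to the logarithm are of order
$(m_2^2/M^2)\ln(M^2/m_2^2)$, a few percent of the total for the masses used below. The effect is the
same for $e$ and $\mu$, and $C_{10}$ is not modified at this order. Thus $R_{K^{(*)}}$ and
$B_s\to\mu\bar\mu$ remain SM-like.

\subsubsection*{An explicit solution}

Consider the parameter point
\be
\begin{gathered}
M_1=M_3=2\TeV\,,\qquad m=320\GeV\,,\qquad\mu=240\GeV\,,\\
y_3=1.4\,,\qquad z_3=-0.8\,,\qquad y_1=1.1\,,\qquad z_1=0.4\,.
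\end{gathered}
\label{eq:point}
\ee
It has $m_2=400\GeV$, $s_\theta=0.6$ and
$(g_{3b},g_{3s},g_{1b},g_{1s})=(1.12,\,-0.48,\,0.88,\,0.24)$. Eqs.~\eqref{eq:match}
and~\eqref{eq:main} give
\be
\kt=0.1002\,,\quad\kn=0.0304\,,\quad C_1^{bb}=0.00293\,,\quad C_3^{bb}=0.00474\,,\quad
\Lambda^2=0.134\TeV^2\,.
\ee
The observables are shown in Table~\ref{tab:point}. We have neglected multiplicative radiative
corrections to the tree-level coefficients. They are expected at the $10\%$ level, and can be
absorbed into $y_A$ and $z_A$.

\begin{table}[t]
\centering
\begin{tabular}{c|c|c}
Observable & Data or bound & Model\\ \hline
$\RD$ & $1.136$ & $1.134$\\
$\Rnu$ & $2.93\pm0.90$ ($K$),\ \ $<2.7$ ($K^*$) & $2.3$\\
${\rm Re}\,\Delta C_9$ at $q^2=0$ and $17\GeV^2$ & $\approx-1$ & $-0.72$ and $-0.83$\\ \hline
$\delta_s$ & $\le0.1$ & $0.099$\\
$|C_{uc}|$ [TeV$^{-2}$] & $<1.1\times10^{-7}$ & $\lesssim3\times10^{-8}$\\
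$D$-mixing phase $\phi_2^M$ & $(0.13\pm0.70)^\circ$ & $|\phi_2^M|\lesssim0.8^\circ$\\
$\delta g^Z_{\tau_L}$ & $-0.0002\pm0.0006$ & $0.0007$\\
$\delta g^Z_{\nu_\tau}$ & $-0.0009\pm0.0019$ & $0.0008$\\
$|g^W_\tau/g^W_\ell|$ & $1.00097\pm0.00098$ & $1.00015$\\
${\cal B}(B\to\tau\nu)/{\rm SM}$ & $1.40\pm0.28$ & $1.17$\\
${\cal B}(B\to K^*\tau\bar\tau)$ & $<2.5\times10^{-4}$ & $6\times10^{-5}$\\
${\cal B}(B\to K\tau\bar\tau)$ & $<5.6\times10^{-4}$ & $7\times10^{-5}$
\end{tabular}
\caption{\small Low-energy observables at the point~\eqref{eq:point}. $C_{uc}$ is the $D$-mixing
analogue of $C_{sb}$. Formulae and sources not given in the text are in the
Appendices.\label{tab:point}}
\end{table}

We note the following features.
\begin{enumerate}
\item With the same LQ masses and $\tau$ couplings, Scenario~I gives $\delta_s\approx3$ and
$C_{uc}\approx3\times10^{-6}\TeV^{-2}$. The symmetry reduces them by factors of about 30 and 100,
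while the logarithm in $\Delta C_9$ decreases only from 14.1 to 10.8.
\item The fit does not rely on a near-complete cancellation in $b\to s\nu\bar\nu$. The triplet
contributes $0.050$ to $\kn$ and the singlet $-0.020$. With the other parameters fixed, $\Rnu$ stays
between $2.0$ and $2.7$ for $0.36\le z_1\le0.43$.
\item The ratios $|g_{As}/g_{Ab}|\approx0.3$--$0.4$ exceed the ceiling $5|V_{cb}|$ adopted in
Ref.~\cite{BGIM}. Here they are set by a ratio of lepton masses, which does not enter the quark mass
matrices at tree level and need not be of order $V_{cb}$.
\item The largest electroweak pull is $1.5\sigma$, in $\delta g^Z_{\tau_L}$.
\end{enumerate}

\subsubsection*{High-energy constraints and direct searches}

The statements in this part are estimates, and do not replace a recast of the LHC analyses.

The LQ mass is above the pair-production limit~\cite{ATLASpair}. The coefficients relevant to
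$pp\to\tau\bar\tau$ are $(c^\tau_{bb},|c^\tau_{sb}|,c^\tau_{ss})=(0.31,\,0.13,\,0.06)\TeV^{-2}$. If
each strange-quark channel is given ten times the $b\bar b$ luminosity, their sum in quadrature is
$0.56\TeV^{-2}$. This is below the limit of about $1\TeV^{-2}$~\cite{ATLASDY}.

The new leptons need more care. With Eq.~\eqref{eq:model} alone, they decay through an off-shell LQ
or, in the case of $L_2$, through the $\tau$ Yukawa coupling. The widths are
\be
\Gamma_{\rm LQ}\sim\frac{3\,m_i^5\sum c^2}{1536\pi^3}\,,\qquad
\Gamma_H\sim\frac{y_\tau^2\tan^2\theta}{32\pi}\,m_2\,,
\ee
where $\sum c^2\sim0.2\TeV^{-4}$ is the sum of the squared four-fermion coefficients. Together they
amount to a few times $10^{-4}\GeV$. If these visible decays dominated, searches for vector-like
doublets, which reach about 1~TeV~\cite{CMSVLL}, would very likely exclude the
point~\eqref{eq:point}. A further decay channel is therefore required.

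A renormalisable option is a gauge-singlet scalar $\phi^i$, an anti-doublet of $U(2)_q$, which
decays to light gauge-singlet fermions $\chi$ that escape the detector:
\be
\Delta{\cal L}=-h_L\,\phi^i\,\bar\Psi_{R\,i}\psi^3-h_\chi\,\phi^i\chi_i\chi_0+{\rm h.c.}
\ee
Both couplings respect $U(2)_q$, and neither enters the one-loop amplitudes above. They give
\be
\Gamma(L_i\to\ell_\tau\phi^i)=\frac{h_L^2c_\theta^2\,m_i}{32\pi}
\left(1-\frac{m_{\phi_i}^2}{m_i^2}\right)^2 .
\ee
For $h_Lc_\theta=1$ and soft masses $m_{\phi_i}=0.95\,m_i$, this width is $0.03$--$0.04\GeV$, about
a hundred times the visible one. The neutral leptons then decay invisibly. The charged ones give
missing momentum and a soft $\tau$, with a mass splitting of 16--20~GeV.

This is the signature of compressed staus. The recent ATLAS search with initial-state jets excludes
direct stau production up to 115~GeV at a splitting of 30~GeV~\cite{ATLASsoft}. Our charged leptons
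have a smaller electroweak cross section than such staus, and softer decay products, so we expect
the spectrum to be allowed. A dedicated study should include $t$-channel LQ exchange, which modifies
$L_1$ pair production at order one. The compressed spectrum is an additional assumption of the
model: it does not follow from the symmetry.

\section{Conclusions}
\label{sec:conc}

Meson mixing has been the main obstacle to realising the large $b$--$s$ coupling proposed in
Ref.~\cite{BGIM}. For scalar LQs with real couplings to the $\tau$ doublet, the
bound~\eqref{eq:bound} shows that no number of mediators can reach the solution that comes closest
to all three present anomalies.

That solution becomes accessible if $U(2)_q$ is broken softly in the lepton sector. The $B_s$ mixing
amplitude is then given by Eq.~\eqref{eq:main}, $D$ mixing is suppressed even more strongly, and the
$K$ and $B_d$ boxes vanish. With only left-handed couplings, the model gives $\RD=1.13$, $\Rnu=2.3$
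and $\Delta C_9\approx-0.7$, for a $10\%$ shift in $\Delta M_s$. Earlier analyses that take meson
mixing into account found $\Delta C_9\approx-0.2$ for scalar LQs~\cite{CIK} and $-0.3$ for the vector
LQ~\cite{Aebischer}.

The result has three limitations. It accounts for 70--80\% of the preferred $\Delta C_9$, rather
than all of it. It assumes alignment with the down-quark mass basis. It also needs light lepton
doublets with hidden decays, whose compatibility with LHC data we have only estimated.

The solution can be tested soon. The predicted $B\to K^*\tau\bar\tau$ rate is a factor of four below
the present limit, and the $B\to K^*\nu\bar\nu$ rate is just below its limit. The new leptons cannot
be made much heavier than 400~GeV, so searches for soft $\tau$ pairs with missing momentum probe the
mechanism directly.

\appendix

\section{Flavour structure of the box amplitudes}
\label{app:loops}

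Let scalars $A$ couple quarks $q^i_L$ to the left-handed components of lepton mass eigenstates
$\alpha$, with strengths $\lambda^A_{i\alpha}$. Lepton number is conserved, so there are no boxes
with Majorana mass insertions. The chiral projectors remove the masses from the numerators of the
lepton propagators.

At zero external momenta, the Euclidean loop measure is $t\,dt/(16\pi^2)$. The angular average of the
two numerators gives $t/4$, and the two identical currents give a factor $1/2$. After a Fierz
rearrangement, ${\cal L}=-C_{ij}(\bar q^i_L\gamma_\mu q^j_L)^2$ with
\be
C_{ij}=\frac1{128\pi^2}\sum_{A,B}\int_0^\infty dt\,
\frac{X^{AB}_{ij}X^{BA}_{ij}}{(t+M_A^2)(t+M_B^2)}\,,\qquad
X^{AB}_{ij}=\sum_\alpha\lambda^{A*}_{i\alpha}\,\frac{t}{t+m_\alpha^2}\,\lambda^B_{j\alpha}\,.
\label{eq:master}
\ee

For down quarks, charged leptons couple to the charge-$4/3$ component of each triplet, with an extra
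factor $\sqrt2$. Neutral leptons couple to the charge-$1/3$ components of both triplets and singlets.
Relative signs drop out because each scalar appears at two vertices. For up quarks the roles of
charged and neutral leptons are exchanged.

In Scenario~I one has $X^{AB}_{sb}=g_{As}g_{Bb}$, up to the factors $\sqrt2$. The charged and neutral
loops give $4F_\tau^2$ and $4F_\nu^2$ in the integrand of Eq.~\eqref{eq:master}, which proves
Eq.~\eqref{eq:box0}.

In Scenario~II the couplings in the $\psi$ basis are $D_A={\rm diag}(z_A,z_A,y_A)$. For down quarks
$X^{AB}=D_APD_B$, where $P$ is the matrix $t/(t+m_\alpha^2)$ rotated to this basis.
Eq.~\eqref{eq:eigen} gives
\be
P=\begin{pmatrix}1-u_1&0&0\\0&1-c_\theta^2u_2&s_\theta c_\theta u_2\\
0&s_\theta c_\theta u_2&1-s_\theta^2u_2\end{pmatrix},\qquad u_i=\frac{m_i^2}{t+m_i^2}\,.
\ee
Hence $X^{AB}_{ds}=X^{AB}_{db}=0$ and $X^{AB}_{sb}=g_{As}g_{Bb}\,u_2$, which proves
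Eq.~\eqref{eq:box1}. Eq.~\eqref{eq:main} then follows from
\be
\int_0^\infty dt\,\frac{a^2b^2}{(t+a)^2(t+b)^2}=a\,f(a/b)\,.
\label{eq:int}
\ee

Two limits check the sign and normalisation. For $m_2\to\infty$ and a single triplet we obtain
$C_{sb}=5(g_{3s}g_{3b})^2/(128\pi^2M^2)$, the known result~\cite{DKL}. For $M\to\infty$ at fixed
$c^\tau_{sb}$, with $\kn=0$, we obtain $C_{sb}=(c^\tau_{sb})^2m_2^2/(32\pi^2)$. This agrees with the
light-lepton limit of the $U_1$ amplitude, Eqs.~(44)--(46) of Ref.~\cite{FIKS}, as it must, since
the two models then reduce to the same contact interaction.

\subsection*{$D$ mixing}

For up quarks $X^{AB}_{uc}=\sum_{ij}V_{ui}(D_APD_B)_{ij}V^*_{cj}$. The relation
$c_\theta^2m_2^2=m^2$ implies
\be
P_{22}-P_{11}=\frac{m^2}{t+m^2}-\frac{m^2}{t+m_2^2}=s_\theta^2\,u_1u_2\,.
\ee
Eliminating $V_{ud}V_{cd}^*$ by CKM unitarity, we find
\be
\begin{split}
X^{AB}_{uc}={}&V_{us}V_{cs}^*\,g_{As}g_{Bs}\,u_1u_2
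+\left(V_{us}V_{cb}^*\,g_{As}g_{Bb}+V_{ub}V_{cs}^*\,g_{Ab}g_{Bs}\right)u_2\\
&+V_{ub}V_{cb}^*\left(y_Ay_BP_{33}-z_Az_BP_{11}\right).
\end{split}
\label{eq:Xuc}
\ee
For equal LQ masses, Eq.~\eqref{eq:master} becomes
\be
C_{uc}=\frac1{128\pi^2}\int_0^\infty dt\,
\frac{5(X^{33}_{uc})^2+2X^{13}_{uc}X^{31}_{uc}+(X^{11}_{uc})^2}{(t+M^2)^2}\,.
\ee
Only the last term of Eq.~\eqref{eq:Xuc} survives at large $t$. Its square is proportional to
$(V_{ub}V_{cb}^*)^2$ and contributes about $10^{-10}\TeV^{-2}$ or less.

In the other terms we use $(t+M^2)^{-2}\le M^{-4}$. At leading order in $V_{cb}$ and $V_{ub}$,
\begin{align}
|C_{uc}|&\le\frac{|V_{us}V_{cs}|^2}{128\pi^2M^4}
\left(5g_{3s}^4+2g_{1s}^2g_{3s}^2+g_{1s}^4\right)I_2\,,\\
|{\rm Im}\,C_{uc}|&\le\frac{2|V_{us}V_{cs}^2\,{\rm Im}V_{ub}|}{128\pi^2M^4}
\left|5g_{3s}^3g_{3b}+g_{1s}g_{3s}(g_{1b}g_{3s}+g_{3b}g_{1s})+g_{1s}^3g_{1b}\right|I_1\,,
\end{align}
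where $I_n=\int_0^\infty u_1^nu_2^2\,dt$. Explicitly,
\be
I_2=m^2f\!\left(\frac{m^2}{m_2^2}\right),\qquad
I_1=\frac{m^2m_2^2}{\mu^2}\left(\frac{m_2^2}{\mu^2}\ln\frac{m_2^2}{m^2}-1\right).
\ee
In Scenario~I, $I_2$ is replaced by $M^2$, which proves Eq.~\eqref{eq:Dsupp}.

At the point~\eqref{eq:point}, $I_2=0.042\TeV^2$ and $I_1=0.068\TeV^2$, and the two coupling factors
are $0.295$ and $0.589$. The bounds are $2.9\times10^{-8}\TeV^{-2}$ and $2.8\times10^{-9}\TeV^{-2}$.
The largest omitted term, proportional to $V_{cb}\,g_{3s}g_{3b}$, interferes destructively in both
cases.

\section{Experimental observables}
\label{app:obs}

We use $|V_{us}|=0.2251$, $|V_{cb}|=0.04137$, $|V_{ub}|=0.00355$, $V=0.0406$ and
$\gamma=67^\circ$~\cite{Allwicher,CIK}, together with $|V_{cs}|=0.9735$, $\alpha=1/128$ and
$C_\nu^{\rm SM}=-6.32$.

\subsubsection*{$b\to s\nu\bar\nu$ and $b\to s\tau\bar\tau$}

In our notation, the $\nu_\tau$ coefficient of Ref.~\cite{Balta} is
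\be
C_{\nu_\tau}=C_\nu^{\rm SM}+\frac{2\pi}{\alpha}\kn-\frac{3\,\kt}{2\sin^2\theta_W}\ln\frac{M^2}{m_W^2}\,.
\ee
For $M=2\TeV$ this gives Eq.~\eqref{eq:Rnu}. Define
$\Delta=\Delta C_9^\tau=-\Delta C_{10}^\tau=2\pi\kt/\alpha$, which is about 81 at the
point~\eqref{eq:point}. The same reference gives, for the full $q^2$ range,
\begin{align}
10^8\,{\cal B}(B\to K\tau\bar\tau)&=185+7.5\,\Delta+0.93\,\Delta^2\,,\\
10^8\,{\cal B}(B\to K^*\tau\bar\tau)&=148+6.6\,\Delta+0.83\,\Delta^2\,,
\end{align}
and collects the limits quoted in Table~\ref{tab:point}.

\subsubsection*{$B\to\tau\nu$}

The rate in SM units is $|1+C_T^{bb}+C_T^{sb}V_{us}/V_{ub}|^2$, with $C_T^{sb}=V(\kt-\kn)$. The
measured and SM branching ratios are $(1.12\pm0.21)\times10^{-4}$ and
$(0.80\pm0.06)\times10^{-4}$~\cite{CIK}.

\subsubsection*{Radiative corrections to $Z$ and $\tau$ observables}

We use the leading-logarithmic expressions of Refs.~\cite{Feruglio,BGIM}, at a matching scale of
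2~TeV. Inserting Eq.~\eqref{eq:match},
\be
\begin{gathered}
\delta g^Z_{\tau_L}=0.076\,C_1^{bb}+0.096\,C_3^{bb}\,,\qquad
\delta g^Z_{\nu_\tau}=0.010\,C_1^{bb}+0.162\,C_3^{bb}\,,\\
|g^W_\tau/g^W_\ell|=1-0.084\,(C_1^{bb}-C_3^{bb})\,.
\end{gathered}
\ee
The data are those of Ref.~\cite{BGIM}, except for the updated number of neutrinos,
$N_\nu=2.9963\pm0.0074$~\cite{Janot}. Singlets and triplets contribute to $\delta g^Z_{\tau_L}$ with
the same sign. At $2\sigma$ this implies $c^\tau_{bb}=4C_3^{bb}/v^2<0.7\TeV^{-2}$, or
$0.8\TeV^{-2}$ for a matching scale of 1.5~TeV.

\subsubsection*{$D$ mixing}

The bound on $|C_{uc}|$ corresponds to the effective scale of $3\times10^3\TeV$ used in
Ref.~\cite{BGIM}. A recent fit gives $x_{12}=0.40\%$ and a dispersive phase
$\phi_2^M=(0.13\pm0.70)^\circ$~\cite{Betti}. This value of $x_{12}$ would be saturated by
$|C_{uc}|\approx2\times10^{-7}\TeV^{-2}$. The imaginary part found in Appendix~\ref{app:loops} thus
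corresponds to a phase of at most about $0.8^\circ$.

\subsubsection*{$K\to\pi\nu\bar\nu$}

There is no tree-level contribution, since $g_{Ad}=0$. The breaking of $U(1)_d$ by the top Yukawa
coupling induces
$|c^\nu_{sd}|\sim y_t^2|V_{td}\,c^\tau_{sb}|/(16\pi^2)\lesssim10^{-5}\TeV^{-2}$, up to factors of
order one. This is a tenth of the SM amplitude, for one neutrino flavour, and is below the present
sensitivity. A non-zero $\mu^1$ would give $c^\nu_{sd}=c^\nu_{ss}\,\mu^1/\mu$, which equals the SM
amplitude for $|\mu^1/\mu|\approx3\times10^{-3}$. For this reason we impose $U(1)_d$ as a symmetry.

\end{document}
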